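\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\Ss}{\mathcal{S}}

\title{Drawing 1-Planar Graphs with\\ One Bend per Edge and $\Delta+4$ Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $1$-planar graph with maximum degree $\Delta$ has a $1$-planar drawing with at most one bend per edge and at most $\Delta+4$ slopes, $\Delta$ of which can be prescribed. This is the first bound for such drawings that depends only on $\Delta$. It is optimal up to a constant factor, as $\frac34\Delta-O(1)$ slopes can be necessary. With two bends per edge, we prove that every set of $\lfloor\Delta/2\rfloor+1$ slopes is universal, even if a given embedding must be preserved. This is optimal for odd $\Delta$, and it roughly halves the best previous bound, which applied only to biconnected graphs.
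\end{abstract}

\section{Introduction}

A graph is \emph{$1$-planar} if it has a drawing in which every edge is crossed at most once. Its \emph{$k$-bend $1$-planar slope number} is the smallest number of slopes in such a drawing whose edges are polylines with at most $k$ bends. A vertex of degree $\Delta$ forces $\lceil\Delta/2\rceil$ slopes for every $k$. The basic question is whether the maximum degree $\Delta$ also gives an upper bound, and how many bends this takes.

For crossing-free drawings of planar graphs, much is known. Keszegh et al.~\cite{KPP} showed that $\lceil\Delta/2\rceil$ slopes suffice with two bends if $\Delta\ge5$. With one bend, they showed that $2\Delta$ slopes suffice and that $\frac34(\Delta-1)$ may be needed. Knauer and Walczak~\cite{KW} lowered the upper bound to about $\frac32\Delta$, and Angelini et al.~\cite{ABLM} to $\Delta-1$ for $\Delta\ge4$. The slope set of Angelini et al.\ is \emph{universal}: it serves all planar graphs of that degree. Bekos et al.~\cite{BDDLM} extended their method to upward drawings. At the other extreme, every graph has a $1$-bend drawing with $\lceil\Delta/2\rceil+1$ slopes~\cite{KW}, but this result does not control the crossings.

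Every $1$-planar graph has a $1$-bend $1$-planar drawing~\cite{RAC}. However, the number of slopes has been bounded only for subclasses: $O(\Delta)$ for outer $1$-planar graphs~\cite{DLM}, and four for $3$-connected cubic graphs~\cite{KMSS}. With two bends, two slopes suffice if $\Delta\le3$~\cite{KMSS}. In 2026, Bekos et al.~\cite{BKKNPT} drew attention to this gap and gave the first bound for arbitrary degree: biconnected $1$-planar graphs have $2$-bend $1$-planar drawings on any set of $\Delta$ slopes, possibly after a change of embedding. For one bend it has, to our knowledge, remained open whether any function of $\Delta$ is an upper bound.

\smallskip\noindent{\bf Contribution.} We settle this question. Every $1$-planar graph has $1$-bend $1$-planar slope number at most $\Delta+4$, and some need $\frac34\Delta-33$ slopes (Section~\ref{sec:1bend}). Up to additive constants, these are the best bounds known even for planar graphs. Our construction may change the embedding, and three of its slopes depend on the graph. For two bends, we show that any $\lfloor\Delta/2\rfloor+1$ slopes suffice, with no connectivity assumption and no change of embedding (Section~\ref{sec:2bend}). This meets the trivial lower bound for odd $\Delta$ and exceeds it by one for even $\Delta$.

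The $1$-bend result builds on the method of~\cite{ABLM} in the form developed in~\cite{BDDLM}. The graph is augmented until it has a canonical ordering, the added edges receive dummy slopes between the real ones, and every edge of the current outer path gets a horizontal segment, so that its ends can be far apart. We replace the repeated stretching of these segments by explicit coordinates. Enclosing crossings in kites and splitting at parallel edges follows~\cite{ABK,RAC}, and drawing a split component as a small chip with pins goes back to~\cite{ABLM}. The new difficulty is that a component may have a crossing on each of its two sides, and horizontal pins cannot cross each other. We realize these crossings with one slanted pin and one \emph{antenna}.

The proof of the lower bound is in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple unless they are called multigraphs. In a drawing, no edge passes through a vertex, and two edges share at most one point, which is a common endvertex or a proper crossing. A \emph{$1$-plane graph} is a graph with a fixed $1$-planar embedding. The \emph{slope} of a line is $dy/dx\in\mathbb{R}\cup\{\infty\}$. For a vertex $v$ at $(X(v),Y(v))$, the \emph{top ray} and the \emph{bottom ray} of $v$ with \emph{drift} $\alpha$ are
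\[
\{(X(v)+\alpha h,\,Y(v)+h):h\ge0\}\quad\text{and}\quad\{(X(v)+\alpha h,\,Y(v)-h):h\ge0\}.
\]
In both cases, drifts increase from left to right.

We use the \emph{canonical ordering} of Kant~\cite{Kant}. Let $T$ be a $3$-connected plane graph, let $ab$ be an outer edge, and let $z\ne a$ be the other neighbor of $b$ along the outer face. Then $V(T)\setminus\{a,b\}$ has a partition into $V_1,\dots,V_m=\{z\}$ with the following properties, where $V_0=\{a,b\}$, $T_i$ is induced by $V_0\cup\dots\cup V_i$, and $P_0$ is the edge $ab$. For $i\ge1$, $T_i$ is $2$-connected, its inner faces are faces of $T$, and its outer face is bounded by $ab$ and a path $P_i$ from $a$ to $b$ that contains $V_i$. The set $V_i$ is a single vertex, or it is a path joined to $T_{i-1}$ by just one edge at each end. For $1\le i<m$, every vertex of $V_i$ has a neighbor in a later set.

The following augmentation is standard~\cite{ABK,RAC}. Vertices and edges of $G$ are \emph{real}, and all others are \emph{dummy}.

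\begin{lemma}\label{le:frame}
For every $1$-plane graph $G$ there is a loopless plane multigraph $H$, containing the vertices and the uncrossed edges of $G$, such that:
(i) every face is bounded by a cycle of length three or four;
(ii) the crossing pairs of $G$ are exactly the pairs of diagonals of the quadrangular faces, called \emph{kites};
(iii) the outer face is a triangle of dummy vertices whose edges have no parallel copies.
If $G$ has no $1$-planar embedding with fewer crossings, then also:
(iv) no diagonal has the same endvertices as an edge of $H$.
\end{lemma}
\begin{proof}
Enclose $G$ in a dummy triangle. For each crossing, add a dummy $4$-cycle through the four endvertices that closely follows the two crossing edges, and remove these two edges. Make the result connected by adding dummy edges outside the kites. In each inner face other than a kite, insert a dummy vertex and join it to every corner of the face. This gives (i)--(iii). If (iv) fails, the diagonal can be redrawn along the parallel edge, which removes a crossing.
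\end{proof}

\section{$1$-bend $1$-Planar Drawings}\label{sec:1bend}

Let $G$ be a $1$-planar graph with maximum degree $\Delta$, embedded with as few crossings as possible, and let $H$ be given by Lemma~\ref{le:frame}. Let $\Ss$ be any set of $\Delta$ non-horizontal slopes. A ray is \emph{real} if its slope is in $\Ss$, so each vertex has $\Delta$ real top rays and $\Delta$ real bottom rays. We split $H$ at its parallel edges and draw the parts recursively.

\smallskip\noindent{\bf Pieces.} A \emph{piece} is a loopless multigraph $K$ embedded on the sphere, with a \emph{root edge} $ab$, that satisfies the following conditions. Every face is bounded by a $3$-cycle or is a kite. The real vertices, real edges and diagonals form a subgraph $G_K$ of $G$. No diagonal has the same endvertices as an edge of $K$. The root is dummy and has no parallel copy. We call $a$ the \emph{far pole} and $b$ the \emph{near pole}. For example, $H$ rooted at an outer edge is a piece.

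Two parallel edges of $K$ bound two discs; the one without the root is their \emph{lens}. As long as there are parallel edges, delete the interior of their lens and merge them. The result is a simple graph $T$, the \emph{torso} of $K$, whose faces are faces of $K$. An edge $f=uv$ of $T$ stands for an edge or a lens of $K$, and we call it real if $K$ has a real edge $uv$. If $f$ stands for a lens, the edges of $K$ between $u$ and $v$ cut it into smaller lenses. Gluing the two boundary edges of one of these into a dummy root gives a piece with fewer faces than $K$, which we call a \emph{subpiece at $f$}. Every edge of $G_K$ is a real edge of $T$, is a diagonal of $T$, or belongs to exactly one subpiece.

\begin{lemma}\label{le:torso}
The torso $T$ is a triangle or is $3$-connected.
\end{lemma}
\begin{proof}
As its faces are bounded by cycles, $T$ is $2$-connected. Suppose that $\{u,v\}$ separates $T$. Then $u$ and $v$ are non-consecutive vertices of at least one face if $uv$ is an edge of $T$, and of at least two faces otherwise. Each such face is a kite with diagonal $uv$. So a diagonal is parallel to an edge or to another diagonal, which is impossible.
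\end{proof}

Embed $T$ in the plane with $ab$ as its bottom outer edge and $a$ on the left, reflecting it if necessary. Take a canonical ordering, with $m=1$ if $T$ is a triangle, and call the sets $V_i$ \emph{rows}. Since faces have size at most four, each row with $i\ge1$ is of one of two types.
\begin{description}
\item[R1] $V_i=\{t\}$, and a subpath $\langle u_1,\dots,u_k\rangle$ of $P_{i-1}$ is replaced by $\langle u_1,t,u_k\rangle$. The edges $tu_1$ and $tu_k$ are the left and the right \emph{arm} of $t$. The vertices $u_2,\dots,u_{k-1}$ are the \emph{children} of $t$. Each child is joined to its \emph{parent} $t$ by an edge of $T$ or by a diagonal, called its \emph{stem}.
\item[R2] $V_i=\{c,d\}$, and an edge $uw$ of $P_{i-1}$ is replaced by $\langle u,c,d,w\rangle$, which closes a kite. The edge $cu$ is the left arm of $c$, the edge $dw$ is the right arm of $d$, and $cd$ is the \emph{rung}. One vertex is \emph{raised}: it is $d$ if $w=b$ and $u\neq a$, and $c$ otherwise. The diagonal at the raised vertex is \emph{slanted}, and the other is \emph{level}.
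\end{description}
Add a last row $V_{m+1}=\{t^*\}$, where $t^*$ is a dummy vertex whose children are all vertices of $P_m$. Their stems are dummy, with one exception. If the outer face is a kite, then $P_m=\langle a,z',z,b\rangle$, and the stem of $z'$ represents the diagonal $z'b$. In this case we regard the outer kite as $(a,z',z,t^*)$.

Every kite that does not come from \textbf{R2} now has the form $(p,q,r,t)$, where $qt$ is the stem of $q$. We call its other diagonal $pr$ a \emph{long arm}. Arms, rungs, long arms, and slanted and level diagonals are \emph{links}. The \emph{owner} of a link is its endvertex in the later row, or the raised vertex in the case of a rung. The other endvertex is its \emph{target}. A link belongs to the row of its owner.

\begin{lemma}\label{le:long}
Let $(p,q,r,t)$ be a kite as above. After possibly exchanging $p$ and $r$, vertex $r$ lies in a later row $V_j$ than $p$ and $q$, the vertices $p,q,r$ are consecutive on $P_j$, and $rq$ is an arm of $r$. No link with target $q$ belongs to a row after $V_j$.
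\end{lemma}
\begin{proof}
Vertex $q$ is neither a pole nor $z$, so it has a later neighbor in $T$. This neighbor is not $t$, so it becomes a neighbor of $q$ on the outer path. A neighbor of $q$ on the outer path can only be replaced by a newly added vertex. Hence the latest neighbor of $q$ in $T$ is $p$ or $r$, say $r$. The two are not adjacent in $T$, so they lie in different rows. This proves the first statement.

If a link with target $q$ is not a long arm, its row contains a neighbor of $q$ in $T$. If it is a long arm, its kite is closed by a neighbor of $q$ in $T$ that comes after its owner. In both cases its row is not after $V_j$.
\end{proof}

We say that the long arm $rp$ \emph{extends} the arm $rq$. An arm has only one face on its outer side, so at most one long arm extends it.

\smallskip\noindent{\bf Chips and sockets.} Let $\sigma>0$. A \emph{chip} of $K$ on $\Ss$ represents $G_K$ without placing the poles, and satisfies the following invariants.
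\begin{description}
\item[I1] Every edge not incident to a pole has at most one bend and uses only slopes in $\Ss\cup\{0,\sigma,-\sigma\}$.
\item[I2] Every edge incident to $a$ is a horizontal half-line pointing left, called a \emph{left pin}.
\item[I3] Every edge incident to $b$ is a half-line pointing right, called a \emph{right pin}, except that one of them may be an \emph{antenna}. The antenna is a segment on a real top ray whose upper end, the \emph{tip}, is higher than the rest of the chip. At most one right pin has slope $-\sigma$, and the others are horizontal.
\item[I4] No edge passes through a vertex. Apart from common endvertices, two edges meet only if they are the diagonals of a kite, which cross once, or if they are twins. Every edge has at most one twin.
\end{description}
Here two edges are \emph{twins} if they leave a vertex in the same horizontal direction with segments of different lengths, and share only the shorter segment. Each twin is a pin or continues with a segment whose slope is in $\Ss$. If there is no antenna, any point higher than the whole chip serves as the tip.

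Consider a chip with $k$ right pins and $k'$ left pins, and let $t$ and $x$ be the positions of its near and far pole. A \emph{socket} for it is given by bottom rays $\rho_0,\dots,\rho_k$ of $t$, from left to right, a point $o\ne t$ on $\rho_0$, and $k'$ rays of $x$. The rays of $x$ are all top rays or all bottom rays, and they meet the horizontal line $\lambda$ through $o$ to the left of $o$. The socket consists of all these rays up to $\lambda$ and the segment of $\lambda$ spanned by their ends. If $k>0$, it also contains a segment of slope $-\sigma$ from $o$ to $\rho_k$, and $\rho_k$ is prolonged to meet it. The \emph{height} of the socket is that of $\lambda$.

We also use sockets rotated by $\pi$ or reflected in a coordinate axis. A reflected socket receives the reflection of a chip on $-\Ss=\{-s:s\in\Ss\}$.

\begin{lemma}\label{le:plug}
Suppose that a socket meets the rest of a bounded drawing only in $t$ and $x$. Then it can be replaced by a copy of its chip, with the pins and the antenna continued along the rays of the socket to $t$ and $x$. Each of these edges gets at most one bend, and no new intersections arise.
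\end{lemma}
\begin{proof}
Shrink the chip and put its tip at $o$. Continue the antenna along $\rho_0$. Order the right pins from top to bottom, with the slanted one last. Cut the $j$-th of them at $\rho_j$ and continue it along $\rho_j$. It passes below the used parts of $\rho_0,\dots,\rho_{j-1}$. Likewise, assign the left pins, from top to bottom, to the rays of $x$: from left to right if these are top rays, and from right to left otherwise. Again no pin meets the used part of another ray. Near $t$ and $x$ the new curves lie in the socket, and elsewhere they converge to it as the chip shrinks. So a small enough copy avoids the rest of the drawing.
\end{proof}

\smallskip\noindent{\bf Drawing the torso.} We now draw the stems and links of $T$, both real and dummy, together with one socket for every subpiece.

A stem consists of a segment on a top ray of the child and a segment on a bottom ray of the parent. A link starts at its owner with a horizontal segment, or with a descending segment of slope $\pm\sigma$ if it is slanted. It then follows a top ray of its target down to the target. The \emph{span} of a link is its first segment, and the span of a socket consists of its horizontal and slanted segments.

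The near pole of a subpiece at $f$ is the parent if $f$ is a stem, and the owner otherwise. In particular, it is not a pole of $K$. Sockets at a stem lie to its right. Sockets at an arm lie below it, and are reflected in the vertical axis for a right arm. Sockets at a rung lie above it; they are rotated by $\pi$ if $c$ is raised, and reflected in the horizontal axis otherwise. In all cases the far pole uses top rays.

Let $R\ge100$ be a number fixed below, and put $y_i=R^{i+1}$. Let $J$ exceed the number of subpieces, let $\sigma<1$, and put $\eta=\sigma/(4J)$. We choose heights as follows.
\begin{itemize}
\item A vertex $v\in V_i$ has $Y(v)=y_i$, or $Y(v)=y_i+\sigma/2$ if it is raised.
\item A stem whose parent is in $V_{i+1}$ bends at height $2y_i$. The sockets at such stems get distinct heights in $(y_i+1,2y_i)$ that do not depend on $\sigma$.
\item The $j$-th socket at an arm with owner $v$ has height $Y(v)-j\eta$. The $j$-th socket at a rung with owner $v$ has height $Y(v)+j\eta$.
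\item A link has the height of its owner. The exception is a slanted diagonal of $V_i$, which counts as having height $y_i-\sigma/2$ in the lists below.
\end{itemize}

Next we list the rays needed at each vertex from left to right. The rays that a socket needs at one of its poles form a consecutive \emph{block}.

The \emph{top list} begins with the rays whose spans leave to the left, by increasing height of the link or socket. Then comes the vertex's own stem. The list ends with the rays whose spans leave to the right, by decreasing height.

The \emph{bottom list} begins with the blocks of the left arm, by decreasing height. Then, for each child from left to right, it contains the stem of the child followed by the blocks of that stem, by decreasing height. It ends with the blocks of the right arm, by increasing height.

These lists do not depend on $R$ or $\sigma$. A real edge uses at most one ray at each endvertex, so each list has at most $\Delta$ entries that serve real edges. We give these entries real rays, in order. All other entries get dummy drifts, chosen so that drifts strictly increase along each list. Let $C\ge1$ bound the absolute values of all drifts, and let $0<\gamma\le1$ be a lower bound on the difference of any two drifts in the same list. We fix $R=100C/\gamma$.

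Finally, put $X(t^*)=0$. If $x$ is a child of $t\in V_{i+1}$, and its stem has drift $\alpha$ at $x$ and $\beta$ at $t$, put
\[
X(x)=X(t)+\beta\,(y_{i+1}-2y_i)-\alpha\,(2y_i-Y(x)).
\]
Then the two rays of the stem meet at height $2y_i$, and
\begin{equation}\label{eq:child}
|X(x)-X(t)-\beta y_{i+1}|\le4Cy_i,\qquad |X(x)-X(t)|\le Cy_{i+1}.
\end{equation}

\begin{lemma}\label{le:apart}
If $u$ precedes $w$ on $P_i$, then $X(w)-X(u)\ge50Cy_i$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. If both vertices are children of a vertex in $V_{i+1}$, as is always the case for $i=m$, then (\ref{eq:child}) gives
$X(w)-X(u)\ge\gamma y_{i+1}-8Cy_i=92Cy_i$.
Otherwise at most one of them is such a child. Replacing it by its parent gives two vertices of $P_{i+1}$ in the same order. By induction and (\ref{eq:child}), $X(w)-X(u)\ge49Cy_{i+1}$.
\end{proof}

\begin{lemma}\label{le:crossings}
For all sufficiently small $\sigma$, the stems, links and sockets meet only in common vertices, with two exceptions: the diagonals of each kite cross once, and each long arm overlaps the arm that it extends along the span of that arm.
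\end{lemma}
\begin{proof}
All abscissae are bounded independently of $\sigma$, so every slanted segment has vertical extent $O(\sigma)$. We may therefore assume the following. We have $\sigma C<1$. A slanted diagonal of $V_i$ stays above $y_i-1$. The span of a socket at a stem with parent in $V_{i+1}$ stays above $y_i+1$ and above the spans of all lower sockets. For the $j$-th socket at an arm or a rung, the vertical extent of the span is at most $2\sigma Cj\eta/(1-\sigma C)$, which we may assume to be less than $\eta$. So this span does not reach the height of the next socket, and it stays within vertical distance $\sigma/4$ of the owner.

For $1\le i\le m$, let \emph{layer $i$} be the strip $2y_{i-1}<y\le2y_i$. Below the layers there are only rays of $a$ and $b$, and above them only rays of $t^*$. The \emph{column} of $v\in P_i$ is the part of layer $i$ within horizontal distance $2Cy_i$ of $v$. By Lemma~\ref{le:apart}, the columns are disjoint and appear in the order of $P_i$.

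\smallskip\noindent\emph{Rays.} A vertex that has left the outer path in row $V_i$ or earlier uses no ray above height $2y_{i-1}$. So the rays used in layer $i$ are of three kinds: top rays of vertices of $P_i$, bottom rays of vertices of $V_i$, and bottom rays of a vertex $t\in V_{i+1}$ that belong to sockets at its stems. Rays of the first two kinds stay in their own columns.

A ray of the third kind, with drift $\beta'$, stays within $2Cy_i$ of the abscissa $X(t)+\beta'y_{i+1}$. By (\ref{eq:child}), the column of a child whose stem has drift $\beta$ at $t$ lies within $6Cy_i$ of $X(t)+\beta y_{i+1}$. Since $|\beta-\beta'|\,y_{i+1}\ge100Cy_i$, the ray avoids the columns of the children and passes them in the order of the bottom list of $t$. It also stays within $Cy_{i+1}$ of $X(t)$, so it avoids all other columns by Lemma~\ref{le:apart} applied to $P_{i+1}$. Hence the used parts of different rays meet only at a common origin or at the bend of a stem.

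\smallskip\noindent\emph{Ends of spans.} A span enters the column of its target or far pole from one side. By the order of the top list, every ray between that side and the span's own ray or block has ended at a smaller height. At the other end, a link starts at its owner. The span of a socket starts at its block at the near pole, and the rays of the near pole that it has to pass belong to sockets closer to that pole, which have already ended. For a socket at a stem, the bottom ray of the stem has also ended, at height $2y_i$. So no span meets another ray at either end.

\smallskip\noindent\emph{Spans that pass a column.} A socket at a stem joins the column of the child to a block before the next column. Arms, rungs and their sockets join consecutive columns. It remains to consider long arms and the diagonals of \textbf{R2}.

By Lemma~\ref{le:long}, a long arm $rp$ passes only the column of $q$, and no link with target $q$ belongs to a later row than $r$. The stem of $q$ is a diagonal, so it has no sockets. Hence only two rays of $q$ reach height $Y(r)$. One belongs to the arm $rq$ and ends exactly there. The other belongs to the stem of $q$, which the long arm crosses once.

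For \textbf{R2}, assume by symmetry that $c$ is raised. The level diagonal $du$ runs at height $y_i$, below $c$ and below the spans and the bottom rays of the sockets at $cu$. The slanted diagonal $cw$ leaves $c$ outside the cone of its bottom rays, since $\sigma C<1$. It crosses $du$ at abscissa $X(c)+1/2$, and it is below $y_i-\sigma/2$ from abscissa $X(c)+1$ on. So it passes below $d$ and below the spans and the bottom rays of the sockets at $dw$. The spans of the rung and of its sockets lie above both diagonals.

Any other two spans with overlapping $x$-ranges have disjoint ranges of heights or share only their owner, except for an arm and the long arm that extends it.
\end{proof}

\begin{lemma}\label{le:chip}
For every piece $K$, every set $\Ss$ of $\Delta$ non-horizontal slopes, and all sufficiently small $\sigma>0$, there is a chip of $K$ on $\Ss$. It has an antenna exactly if the outer face chosen for the torso is a kite.
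\end{lemma}
\begin{proof}
We use induction on the number of faces, with the choice of outer faces fixed once and for all. The numbers of pins of the subpieces then do not depend on $\sigma$, and neither do $C$, $\gamma$ and $R$. Take $\sigma$ small enough for Lemma~\ref{le:crossings}, and for all subpieces to have chips on $\Ss$ and on $-\Ss$. Draw the torso as above and fill the sockets one by one using Lemma~\ref{le:plug}. Then delete $a$, $b$, $t^*$, their rays, and all dummy vertices and edges. Prolong each segment that ended on a ray of $a$ or $b$ to a half-line.

Invariant \textbf{I1} holds by construction. The segments that ended on rays of $a$ or $b$ are spans of links or pins leading to the far pole of a subpiece. All of them are horizontal, except for slanted diagonals. By the choice of the raised vertex, a slanted diagonal has a pole as its target only if $u=a$ and $w=b$, that is, only in row $V_1$. It then has slope $-\sigma$ and becomes a right pin. If the outer face is a kite, what remains of the stem of $z'$ is a segment on a real top ray that ends at height $2y_m$. Everything else lies below $y_m+1$, so this segment is an antenna. This gives \textbf{I2} and \textbf{I3}.

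In every layer, nothing lies to the left of the column of $a$ or to the right of the column of $b$. The horizontal half-lines on each side have distinct heights, and the slanted one descends below all others. So prolonging them creates no intersections. An arm and the long arm that extends it are twins if both are real. Thus \textbf{I4} follows from Lemmas~\ref{le:plug} and~\ref{le:crossings} and the induction hypothesis.
\end{proof}

\noindent It remains to separate the twins, which costs one more slope.

\begin{theorem}\label{thm:1bend}
Let $G$ be a $1$-planar graph with maximum degree $\Delta$, and let $\Ss$ be any set of $\Delta$ non-horizontal slopes. There are $\sigma,\varepsilon>0$ such that $G$ has a $1$-bend $1$-planar drawing whose slopes are in $\Ss\cup\{0,\sigma,-\sigma,\varepsilon\}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:chip} to $H$, rooted at an outer edge. Both poles are dummy, so the chip contains all of $G$ and has no pins and no antenna.

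Let $e$ and $e'$ be twins at a vertex $v$, where $e$ has the shorter horizontal segment. Rotate one of the two horizontal segments about $v$ to slope $\varepsilon$, moving its bend along the line of its second segment. The two choices put the first segment of $e$ on opposite sides of that of $e'$. Choose the side toward which $e$ continues after its bend. Then $e$ and $e'$ share only $v$. Do this for all pairs of twins. For small enough $\varepsilon$, disjoint segments stay disjoint and proper crossings persist. By \textbf{I4}, only the two diagonals of each kite cross, so the drawing is $1$-planar.
\end{proof}

The lower bound of Keszegh et al.~\cite{KPP} concerns crossing-free drawings. The next theorem shows that one crossing per edge lowers it by at most a constant.

\begin{theorem}\label{thm:lower}
For every $\Delta\ge615$ there is a planar graph with maximum degree $\Delta$ whose $1$-bend $1$-planar slope number is at least $\frac34\Delta-33$.
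\end{theorem}

\begin{corollary}
The largest $1$-bend $1$-planar slope number of a $1$-planar graph with maximum degree $\Delta$ is at least $\frac34\Delta-O(1)$ and at most $\Delta+4$.
\end{corollary}

\section{$2$-bend $1$-Planar Drawings}\label{sec:2bend}

With two bends, an edge can have a vertical middle segment and a freely chosen slope at each end, as in~\cite{BK,KPP}. We combine this with the insertion of crossing pairs into a visibility representation, due to Brandenburg~\cite{Br} and Evans et al.~\cite{EKLMW}, and used for orthogonal drawings by Argyriou et al.~\cite{Arg}. We include the construction because we need its precise form.

Let $G$ be any $1$-plane graph, and let $H$ satisfy (i)--(iii) of Lemma~\ref{le:frame}. We represent vertices by horizontal \emph{bars} and edges by vertical segments.

\begin{lemma}\label{le:bars}
The multigraph $H$, together with its diagonals, has such a representation with the given embedding and the following properties. The bars have distinct heights and the edges have distinct abscissae. In each kite, one diagonal passes through the bar of an endvertex $v$ of the other diagonal, and this other diagonal is the only edge attached to the bar of $v$ beyond the passing point. This happens at most once at each end of a bar, and there are no other intersections.
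\end{lemma}
\begin{proof}
Since $H$ is $2$-connected, it has an $st$-numbering with $s$ and $t$ on the outer face. Orient the edges accordingly. We use the following facts~\cite{RT,TT}. Each inner face is bounded by two directed paths from its source to its sink. Each vertex and each edge has a left and a right face, where the outer face counts as two. The faces can be given distinct multiples $\xi(f)$ of $10$ that increase across every edge from left to right. Draw each vertex $v$ at the height given by its number, from $\xi(\mathrm{left}(v))+4$ to $\xi(\mathrm{right}(v))-4$. Draw the edges $e$ at distinct abscissae strictly between $\xi(\mathrm{left}(e))+4$ and $\xi(\mathrm{left}(e))+6$. This is a visibility representation of $H$. For each inner face $f$, the strip $|x-\xi(f)|<4$ is empty between the bars of the source and the sink of $f$, and both bars extend across it.

Let $f$ be a kite with source $p$. Let $v$ be the lower of the two vertices of $f$ that are neither its source nor its sink, and assume by symmetry that $v$ is on the left path. Then $v$ is consecutive to $p$, so the diagonals are $pp'$ and $vv'$, where $p'$ and $v'$ are higher than $v$. Draw $pp'$ at abscissa $\xi(f)$ and $vv'$ at $\xi(f)+1$, and extend the bars just far enough to reach their diagonals. Either $p'$ is the sink and $v'$ is on the right path, or $v'$ is the sink and $p'$ is on the left path. In both cases the only new intersection is that of $pp'$ with the bar of $v$. Each end of a bar is extended into only one face.
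\end{proof}

\begin{theorem}\label{thm:2bend}
Let $G$ be a $1$-plane graph with maximum degree $\Delta\ge2$, and let $\Ss$ be any set of $\lfloor\Delta/2\rfloor+1$ slopes. Then $G$ has a $2$-bend drawing with the given embedding whose slopes are in $\Ss$.
\end{theorem}
\begin{proof}
After a rotation, $\Ss$ contains the vertical slope. Take the representation of Lemma~\ref{le:bars}. On the bar of each vertex $v$ choose a \emph{center} that lies between the passing points, if any, and has at most $\lfloor\Delta/2\rfloor$ real edges attached strictly on each side. If $v$ has at least three real edges, the attachment point of a median one will do, since only the first and the last can lie beyond a passing point. Otherwise, take the attachment point of a real edge between the passing points, or any point between them if there is no such edge.

Place $v$ at its center. An edge attached at the center stays vertical. List the edges attached to the right of the center: first those going down, by increasing abscissa, and then those going up, by decreasing abscissa. Give them strictly increasing finite slopes, from $\Ss$ for real edges and dummy slopes otherwise. Join $v$ to the vertical line of each edge by a segment of the assigned slope, its \emph{hook}, and let the vertical segment end there. On the left of the center, apply the same rule rotated by $\pi$. If the bars are first moved far enough apart vertically, the hooks of different vertices lie in disjoint horizontal strips.

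Consider an edge on the right of $v$. If it goes down, every longer hook on this side has a larger slope and passes above its bend. If it goes up, every longer hook has a smaller slope and passes below its bend. The left side is symmetric, so the edges at $v$ do not cross, and their circular order is preserved. A diagonal that passed through the bar of $v$ crosses exactly one hook of $v$, namely that of the other diagonal of its kite. No other edge meets the hooks of $v$. Deleting the dummy vertices and edges gives the required drawing.
\end{proof}

\begin{corollary}
For odd $\Delta\ge3$, every $1$-planar graph with maximum degree $\Delta$ has $2$-bend $1$-planar slope number exactly $\lceil\Delta/2\rceil$. For even $\Delta$, this number is $\Delta/2$ or $\Delta/2+1$.
\end{corollary}

\noindent For $\Delta=4$ the extra slope cannot be avoided when the embedding is fixed, as the crossing-free octahedron shows~\cite{KPP}. With equally spaced slopes, all angles at vertices and crossings in Theorem~\ref{thm:2bend} are at least $\pi/(\lfloor\Delta/2\rfloor+1)$.

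\section{Open Problems}

(i) What is the right coefficient of $\Delta$ for one bend? It lies between $\frac34$ and $1$, as it does for planar graphs.
(ii) Is there a set of $\Delta+O(1)$ slopes, independent of the graph, for $1$-bend $1$-planar drawings? How many slopes are needed if the embedding is fixed?
(iii) Do $\Delta/2$ slopes suffice with two bends for every even $\Delta\ge6$?

\begin{thebibliography}{99}

\bibitem{ABK} Alam, M.J., Brandenburg, F.J., Kobourov, S.G.: Straight-line grid drawings of 3-connected 1-planar graphs. In: GD 2013

\bibitem{ABLM} Angelini, P., Bekos, M.A., Liotta, G., Montecchiani, F.: A universal slope set for 1-bend planar drawings. In: SoCG 2017, 9:1--9:16. arXiv:1703.04283

\bibitem{Arg} Argyriou, E., Cornelsen, S., F\"orster, H., Kaufmann, M., N\"ollenburg, M., Okamoto, Y., Raftopoulou, C., Wolff, A.: Orthogonal and smooth orthogonal layouts of 1-planar graphs with low edge complexity. In: GD 2018. arXiv:1808.10536

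\bibitem{BDDLM} Bekos, M.A., Di Giacomo, E., Didimo, W., Liotta, G., Montecchiani, F.: Universal slope sets for upward planar drawings. In: GD 2018. arXiv:1803.09949

\bibitem{RAC} Bekos, M.A., Didimo, W., Liotta, G., Mehrabi, S., Montecchiani, F.: On RAC drawings of 1-planar graphs. Theor. Comput. Sci. 689 (2017)

\bibitem{BKKNPT} Bekos, M.A., Katsanou, E., Kindermann, P., Ntasiou, A.M., Pavlidi, M.E., Terziadis, S.: On the 2-bend slope number of 1-planar graphs. arXiv:2607.25553 (2026)

\bibitem{BK} Biedl, T., Kant, G.: A better heuristic for orthogonal graph drawings. Comput. Geom. 9(3) (1998)

\bibitem{Br} Brandenburg, F.J.: 1-visibility representations of 1-planar graphs. J. Graph Algorithms Appl. 18(3), 421--438 (2014)

\bibitem{DLM} Di Giacomo, E., Liotta, G., Montecchiani, F.: Drawing outer 1-planar graphs with few slopes. J. Graph Algorithms Appl. 19(2) (2015)

\bibitem{EKLMW} Evans, W., Kaufmann, M., Lenhart, W., Mchedlidze, T., Wismath, S.: Bar 1-visibility graphs vs.\ other nearly planar graphs. J. Graph Algorithms Appl. 18(5), 721--739 (2014)

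\bibitem{Kant} Kant, G.: Drawing planar graphs using the canonical ordering. Algorithmica 16(1) (1996)

\bibitem{KPP} Keszegh, B., Pach, J., P\'alv\"olgyi, D.: Drawing planar graphs of bounded degree with few slopes. SIAM J. Discrete Math. 27(2) (2013)

\bibitem{KMSS} Kindermann, P., Montecchiani, F., Schlipf, L., Schulz, A.: Drawing subcubic 1-planar graphs with few bends, few slopes, and large angles. J. Graph Algorithms Appl. 25(1), 1--28 (2021)

\bibitem{KW} Knauer, K., Walczak, B.: Graph drawings with one bend and few slopes. In: LATIN 2016. arXiv:1506.04423

\bibitem{RT} Rosenstiehl, P., Tarjan, R.E.: Rectilinear planar layouts and bipolar orientations of planar graphs. Discrete Comput. Geom. 1 (1986)

\bibitem{TT} Tamassia, R., Tollis, I.G.: A unified approach to visibility representations of planar graphs. Discrete Comput. Geom. 1 (1986)

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:lower}}

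We force many edges into a triangle despite the crossings, and then apply the counting argument of Keszegh et al.~\cite{KPP}.

\begin{proof}
A \emph{bundle} of size $k$ between two vertices consists of $k$ paths of length two through new vertices. Take a vertex $g$ and five gadgets. Each gadget has a triangle $a_1a_2a_3$ and further vertices $b_1,b_2,b_3,h$. For $i=1,2,3$, add bundles of size $41$ between $g$ and $a_i$ and between $h$ and $b_i$, and a bundle of size $\Delta-43$ between $a_i$ and $b_i$. The graph is planar. Vertex $g$ has degree $615$, each $a_i$ has degree $\Delta$, and all other degrees are smaller than $\Delta$.

Consider a $1$-bend $1$-planar drawing. Each triangle is a simple closed curve with at most three crossings, so two of the five triangles do not cross. From each of the $18$ bundles of these two gadgets in turn, choose a path that crosses neither of the two triangles nor a path chosen before. This is possible because at most $6+2\cdot17=40$ edges have to be avoided, and each of them crosses at most one path. The chosen paths and the two triangles form a crossing-free drawing.

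In each of the two gadgets, $g$ and $h$ lie on different sides of the triangle. Otherwise, adding a vertex on the other side would give a crossing-free subdivision of $K_{3,3}$. Moreover, $g$ is not inside both triangles. If it were, they would be nested, and the paths from $g$ to the outer one would cross the inner one. So in one gadget $h,b_1,b_2,b_3$ lie inside the triangle. The triangle crosses at most three paths of the bundles between the $a_i$ and the $b_i$. Hence at least $3(\Delta-43)-3=3\Delta-132$ segments leave $a_1,a_2,a_3$ into its interior.

The triangle is drawn as a polygon with at most six corners. For any slope, at most four rays of that slope point from a corner into the interior. To see this, cut the polygon into at most four triangles by diagonals, and perturb the slope so that it is parallel to none of their sides. The rays still point into the interior, and each of these triangles is entered from a corner by exactly one ray of the perturbed slope. So the drawing has at least $(3\Delta-132)/4=\frac34\Delta-33$ slopes.
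\end{proof}

\end{document}
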